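# A short proof of Oort's conjecture for $A_g\otimes\mathbb C$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the theorem of Keel and Sadun on compact subvarieties of $A_g\otimes\mathbb C$ on which a Chern class of the Hodge bundle vanishes, using the expansion of a determinant, the constant rank theorem, and Minkowski's convex body theorem.

## §1. Introduction and Results

Write $A_g$ for the moduli space of $g$-dimensional principally polarized complex Abelian varieties, and $\mathbb E$ for its Hodge bundle. We give a new proof of the following.

**1.1 Main Theorem** (Keel–Sadun [KS03]). *Fix $0\le i\le g$, and suppose that $c_i(\mathbb E)$ restricts to zero in $H^{2i}(X,\mathbb R)$ for a compact subvariety $X\subset A_g$. Then*
$$\dim X\le \frac{i(i-1)}2, \tag{1}$$
*and equality is impossible when $i\ge3$.*

The class $c_g(\mathbb E)$ is rationally trivial on all of $A_g$ [G99], so the case $i=g$ gives the statement conjectured by Oort:

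**1.2 Corollary.** *For $g\ge3$, every compact subvariety of $A_g$ has codimension greater than $g$.*

The weak inequality (1) is due to van der Geer [G99]. Izadi [Izadi98], building on Colombo and Pirola [CP90], determined the tangent spaces that a compact subvariety of codimension $g$ would have. More recently Grushevsky, Mondello, Salvati Manni and Tsimerman [GMST24] found the exact maximal dimension of a compact subvariety of $A_g$. Their bound, which is in terms of $g$ rather than $i$, greatly improves Corollary 1.2. It rests on the Ax–Schanuel theorem and on Satake's classification of symplectic embeddings.

The proof of Theorem 1.1 in [KS03] has four steps. A curvature argument bounds the rank of certain evaluation maps on the tangent spaces of $X$. An induction classifies the largest spaces of symmetric matrices obeying this bound. A system of differential equations then shows that an extremal $X$ lifts to an affine subspace of Siegel space. Last, the Borel density theorem, Levi's theorem and Galois conjugation of Lie algebras show that such a subspace cannot have compact image.

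We keep the first step, and the idea of ending with an affine subspace. The second and third steps are replaced by one application of the constant rank theorem. The point is that there is no need to identify $X$ or its tangent spaces: one level set of $\tau\mapsto\tau v$ suffices. The fourth step is replaced by the construction of a short lattice vector. No result of the papers just cited is used in our proof of Theorem 1.1. The sources of other borrowed ideas are named where they are used.

## §2. Proof of Main Theorem

We fix notation, state three results, and deduce Theorem 1.1 from them. They are proved, independently of one another, in §§3–5.

Let $S_g$ be the vector space of symmetric complex $g\times g$ matrices, and $\mathcal H_g\subset S_g$ the convex open set on which the imaginary part is positive definite. Give $\mathbb R^{2g}$ the symplectic form $((a,b),(c,d))=a^td-b^tc$, and extend it bilinearly to $\mathbb C^{2g}$. Put $h(x,y)=\sqrt{-1}\,(x,\bar y)$. Sending $\tau$ to its graph
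$$E_\tau=\{(v,\tau v)\mid v\in\mathbb C^g\}$$
identifies $\mathcal H_g$ with the set of Lagrangian subspaces of $\mathbb C^{2g}$ on which $h$ is positive definite. Thus $\mathrm{Sp}(2g,\mathbb R)$ acts on $\mathcal H_g$, with $E_{\gamma\tau}=\gamma E_\tau$. The quotient by $\mathrm{Sp}(2g,\mathbb Z)$ is $A_g$, and the Hermitian bundle with fibres $(E_\tau,h)$ descends to $\mathbb E$.

To avoid orbifolds, let $\Gamma\subset\mathrm{Sp}(2g,\mathbb Z)$ be the principal congruence subgroup of level 3. Then $A_g':=\Gamma\backslash\mathcal H_g$ is a manifold, finite over $A_g$, and $q:\mathcal H_g\to A_g'$ is an unbranched cover.

Following [KS03], for $\tau\in\mathcal H_g$ and a linear subspace $W\subset\mathbb C^g$ we set
$$X(W,\tau)=\{M\in\mathcal H_g\mid (M-\tau)W=0\}.$$
If $W$ has codimension $s$, this is a convex open subset of an affine space of dimension $s(s+1)/2$.

**2.1 Definition.** Let $U\subset\mathcal H_g$ be a locally closed complex submanifold. For $\tau\in U$ write $T_\tau\subset S_g$ for its tangent space, and for $v\in\mathbb C^g$ put $T_\tau v=\{Nv\mid N\in T_\tau\}$. The *evaluation rank* of $U$ is the maximum of $\dim T_\tau v$ over all $\tau$ and $v$.

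**2.2 Theorem.** *Let $X\subset A_g'$ be an irreducible compact subvariety, with smooth locus $X_{sm}$. If $c_i(\mathbb E)|_X=0$ in $H^{2i}(X,\mathbb R)$, where $1\le i\le g$, then $q^{-1}(X_{sm})$ has evaluation rank at most $i-1$.*

**2.3 Theorem.** *Let $U\subset\mathcal H_g$ be a locally closed complex submanifold of dimension $n\ge1$ and evaluation rank $r$. Then $r\ge1$, and there are a point $\tau\in U$ and a subspace $W\subset\mathbb C^g$ of codimension $r-1$ such that $U\cap X(W,\tau)$ contains a complex submanifold $Z$ of dimension $n-r$.*

**2.4 Theorem.** *If $W\ne\mathbb C^g$, then $q(X(W,\tau))$ is not contained in any compact subset of $A_g'$.*

*Proof of Theorem 1.1.* If $i=0$ the hypothesis makes $X$ empty, so let $i\ge1$. Replace $X$ by an irreducible component of largest dimension of its preimage in $A_g'$. We may assume $n:=\dim X\ge1$.

Apply Theorem 2.3 to $U=q^{-1}(X_{sm})$. Since $Z\subset X(W,\tau)$, we have $n-r\le r(r-1)/2$. By Theorem 2.2, $r\le i-1$. Hence
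$$n\le\frac{r(r+1)}2\le\frac{i(i-1)}2. \tag{2}$$

Suppose that $i\ge3$ and that equality holds throughout (2). Then $r=i-1\ge2$, so $W\neq\mathbb C^g$. Moreover $Z$ has the same dimension as $X(W,\tau)$, and so is open in it. The closed analytic set $q^{-1}(X)$ therefore contains a nonempty open subset of the connected manifold $X(W,\tau)$, and hence contains all of it. As $X$ is compact, this contradicts Theorem 2.4. ∎

## §3. Chern forms

Keel and Sadun obtain Theorem 2.2 by means of Segre forms. We use instead the expansion of a Chern form as a sum of squares, which goes back to Bott and Chern [BC65, §5]; see also [Li21].

*Proof of Theorem 2.2.* Put $Y=\operatorname{Im}\tau$. In the holomorphic trivialization $v\mapsto(v,\tau v)$ the metric $h$ has matrix $2Y$. Its curvature is therefore
$$\bar\partial(\partial Y\cdot Y^{-1})=\partial Y\,Y^{-1}\wedge\bar\partial Y\,Y^{-1}=\tfrac14\,d\tau\,Y^{-1}\wedge d\bar\tau\,Y^{-1}.$$
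Let $\theta=Y^{-1/2}\,d\tau\,Y^{-1/2}$, a symmetric matrix of $(1,0)$-forms. The curvature is conjugate to $\frac14\Omega$, where
$$\Omega_{ab}=\sum_k\theta_{ak}\wedge\bar\theta_{bk}.$$
So $c_i(\mathbb E)$ is represented by the form $\tilde c_i=(\sqrt{-1}/8\pi)^i\sum_I\det\Omega_I$, which descends to $A_g'$. Here $\Omega_I$ is the principal submatrix indexed by $I=\{a_1<\dots<a_i\}$.

For $K=(k_1,\dots,k_i)\in\{1,\dots,g\}^i$ set
$$\varphi_{I,K}=\theta_{a_1k_1}\wedge\dots\wedge\theta_{a_ik_i},\qquad \psi_{I,K}=\sum_\sigma\varphi_{I,\sigma K},$$
where $\sigma$ runs over the $i!$ permutations of the positions in $K$. With $\epsilon=(-1)^{i(i-1)/2}$ we have
$$\begin{aligned}
\det\Omega_I&=\sum_K\sum_\sigma\operatorname{sgn}(\sigma)\prod_{j=1}^i\theta_{a_jk_j}\wedge\bar\theta_{a_{\sigma(j)}k_j}\\
&=\epsilon\sum_K\varphi_{I,K}\wedge\bar\psi_{I,K}
=\frac{\epsilon}{i!}\sum_K\psi_{I,K}\wedge\bar\psi_{I,K}.
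\end{aligned}$$
For the second equality, move the barred factors to the right, which gives $\epsilon$, and sort them by first index, which cancels $\operatorname{sgn}(\sigma)$. The third holds because $\psi_{I,K}$ is unchanged when $K$ is permuted. Thus
$$\tilde c_i=\frac1{(8\pi)^i\,i!}\sum_{I,K}(\sqrt{-1})^{i^2}\,\psi_{I,K}\wedge\bar\psi_{I,K}. \tag{3}$$
In particular $\omega:=\tilde c_1=\frac{\sqrt{-1}}{8\pi}\sum_{a,k}\theta_{ak}\wedge\bar\theta_{ak}$ is a Kähler form.

Let $n=\dim X$. The evaluation rank is at most $n$, so we may assume $n\ge i$. By hypothesis,
$$\int_{X_{sm}}\tilde c_i\wedge\omega^{n-i}=\langle c_i(\mathbb E)\,c_1(\mathbb E)^{n-i},[X]\rangle=0 .$$
For any $(i,0)$-form $\psi$ on a Kähler $n$-fold, $(\sqrt{-1})^{i^2}\psi\wedge\bar\psi\wedge\omega^{n-i}$ is a positive constant times $|\psi|^2\omega^n$, as one sees in a unitary coframe. So by (3) every $\psi_{I,K}$ restricts to zero on $U=q^{-1}(X_{sm})$.

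Now fix $\tau\in U$ and $v\in\mathbb C^g$. For every $I$, the form
$$(\theta v)_{a_1}\wedge\dots\wedge(\theta v)_{a_i}=\frac1{i!}\sum_Kv_{k_1}\cdots v_{k_i}\,\psi_{I,K}$$
vanishes on $T_\tau$. In other words, any $i$ components of the linear map
$$T_\tau\to\mathbb C^g,\qquad N\mapsto Y^{-1/2}NY^{-1/2}v$$
are linearly dependent. Hence $\dim T_\tau(Y^{-1/2}v)\le i-1$. Since $v$ is arbitrary, the theorem follows. ∎

## §4. Level sets

The linear spaces $E_M$, $M\in U$, sweep out a subset of $\mathbb C^{2g}$. We use the fact that its tangent space at a general point contains each nearby $E_M$ passing through that point.

*Proof of Theorem 2.3.* Choose $\tau\in U$ at which the evaluation rank is attained, and a nonzero $N_0\in T_\tau$. Each of the conditions
$$\dim T_\tau v=r,\qquad v^tN_0v\ne0$$
defines a nonempty Zariski open subset of $\mathbb C^g$, the second because $N_0$ is symmetric. Fix $v$ satisfying both. Then $N_0v\ne0$, so $r\ge1$. The subspace
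$$W_0=\{w\in\mathbb C^g\mid w^tx=0\text{ for all }x\in T_\tau v\}$$
has codimension $r$ and does not contain $v$. Therefore $W:=W_0\oplus\mathbb Cv$ has codimension $r-1$.

Consider the holomorphic map
$$F:U\times\mathbb C^g\to\mathbb C^{2g},\qquad F(M,x)=(x,Mx).$$
Its differential is
$$dF_{(M,x)}(N,u)=(u,\;Mu+Nx), \tag{4}$$
which has rank $g+\dim T_Mx$. This rank takes its maximum $g+r$ at $(\tau,v)$, and so is constant nearby. By the constant rank theorem, $F$ maps a neighborhood of $(\tau,v)$ submersively onto a $(g+r)$-dimensional submanifold $B\subset\mathbb C^{2g}$. The fibre of this submersion through $(\tau,v)$ has the form $Z\times\{v\}$, where $Z\subset U$ is a submanifold of dimension $n-r$.

Let $M\in Z$. By construction $(M-\tau)v=0$. The maps $dF_{(M,v)}$ and $dF_{(\tau,v)}$ have the same image, namely the tangent space to $B$ at $(v,\tau v)$. So for each $u\in\mathbb C^g$ the vector $(u,Mu)=dF_{(M,v)}(0,u)$ lies in the image of $dF_{(\tau,v)}$. By (4) this says
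$$(M-\tau)u\in T_\tau v .$$
As $M-\tau$ is symmetric, for $w\in W_0$ and all $u$ we get
$$u^t(M-\tau)w=w^t(M-\tau)u=0 .$$
Thus $M-\tau$ kills $W_0$ as well as $v$, that is, $M\in X(W,\tau)$. ∎

*Remark.* The map $F$ is a holomorphic relative of the one used in [CP90] and [Izadi98] to study elliptic factors, and the level sets of $\tau\mapsto\tau v$ occur in [ACZ20, §2.2] in connection with the Betti map. Comparing images of a differential along a fibre is the classical device behind Terracini's lemma. For $U$ linear it yields a standard lemma on locally linearly dependent operators, a subject treated in [SP13].

## §5. Compactness

We combine Minkowski's theorem with the easy half of Mahler's compactness criterion, which is proved along the way. Minkowski's theorem states that a convex subset of $\mathbb R^m$, symmetric about the origin and of volume greater than $2^m$, contains a nonzero point of $\mathbb Z^m$.

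*Proof of Theorem 2.4.* For $M\in\mathcal H_g$, each $x\in\mathbb R^{2g}$ is uniquely $y+\bar y$ with $y\in E_M$. Put $|x|_M=h(y,y)^{1/2}$. This norm depends continuously on $M$, and
$$|\gamma x|_{\gamma M}=|x|_M\qquad\text{for }\gamma\in\mathrm{Sp}(2g,\mathbb R). \tag{5}$$

Suppose $q(X(W,\tau))$ lies in a compact set. Then $X(W,\tau)\subset\Gamma C$ for some compact $C\subset\mathcal H_g$. The norms $|\cdot|_M$ with $M\in C$ are uniformly comparable to the Euclidean norm, and $\Gamma$ preserves $\mathbb Z^{2g}$. So by (5) there is $\delta>0$ with
$$|\lambda|_M\ge2\delta\qquad\text{for all }M\in X(W,\tau),\quad 0\ne\lambda\in\mathbb Z^{2g}. \tag{6}$$

Let $W'=\{(w,\tau w)\mid w\in W\}$. Then $M\in X(W,\tau)$ exactly when $E_M\supset W'$. Since $W'\ne E_\tau$, there is a nonzero $\xi\in E_\tau$ with $h(W',\xi)=0$, that is, $(W',\bar\xi)=0$. Also $(W',\xi)=0$, because $E_\tau$ is Lagrangian.

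Let $P\subset\mathbb R^{2g}$ be the span of $\operatorname{Re}\xi$ and $\operatorname{Im}\xi$, and $P^\perp$ its symplectic orthogonal. As $(\xi,\bar\xi)\neq0$, $P$ is a nondegenerate plane, and we have
$$\mathbb R^{2g}=P\oplus P^\perp,\qquad W'\subset P^\perp\otimes\mathbb C .$$
Regard $\mathrm{SL}(P)$ as a subgroup of $\mathrm{Sp}(2g,\mathbb R)$ acting trivially on $P^\perp$. It fixes $W'$ pointwise, and therefore preserves $X(W,\tau)$.

The cylinder $\{x_1+x_2\mid x_1\in P,\ x_2\in P^\perp,\ |x_2|_\tau<\delta\}$ is convex, symmetric and of infinite volume. By Minkowski's theorem it contains a nonzero integer vector $\lambda=\lambda_1+\lambda_2$. Since $\mathrm{SL}(P)$ is transitive on $P\setminus\{0\}$, there is $\gamma\in\mathrm{SL}(P)$ with $|\gamma\lambda_1|_\tau<\delta$. (If $\lambda_1=0$, any $\gamma$ will do.) Then $M=\gamma^{-1}\tau$ lies in $X(W,\tau)$, and by (5)
$$|\lambda|_M=|\gamma\lambda|_\tau=|\gamma\lambda_1+\lambda_2|_\tau<2\delta .$$
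This contradicts (6). ∎

*Remark.* The argument never asks whether $P$ is defined over $\mathbb Q$, or whether $q(X(W,\tau))$ is closed. This is why the rationality theorem of [KS03, §6] is not needed.
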